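\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title{Sphericity of higher-dimensional cluster complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cluster complex of the higher Auslander algebra $A_n^d$ is homotopy equivalent to $S^{n-1}$ for every $n$ if and only if $d\leq 2$.
\end{abstract}

\maketitle

\section{Introduction}

The sets of pairwise non-crossing diagonals of an $(n+3)$-gon form a simplicial sphere of dimension $n-1$, the cluster complex of type $A_n$. Oppermann and Thomas \cite{OT} found a higher-dimensional version of this model. They attached a cluster category to Iyama's higher Auslander algebra $A_n^d$, and identified its indecomposable objects with the internal $d$-simplices of the cyclic polytope $C(n+2d+1,2d)$. Under this identification, basic cluster tilting objects become triangulations.

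The \emph{higher cluster complex} $\Delta_n^d$ has these internal $d$-simplices as vertices, a set of them being a face if it occurs in some triangulation; see \cite[Section~8]{OT}. Its dimension is $\binom{n+d-1}{d}-1$, and for $d>1$ it is in general not a manifold. It is nevertheless homotopy equivalent to $S^{n-1}$ when $d=1$ or $n\leq 2$. As far as we know, these are the only cases in which its homotopy type has been determined. The problem we address is whether $\Delta_n^d$ is always homotopy equivalent to $S^{n-1}$.

There are two good reasons to expect this. The regular triangulations generate a subcomplex $\Delta^{\reg}$ which is homotopy equivalent to $S^{n-1}$. Moreover, Rambau and Santos \cite{RS} proved that the poset of all proper subdivisions of the same polytope, regular or not, has this homotopy type. We show that the expectation is correct for $d=2$, and wrong for every larger $d$.

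\begin{theorem}\label{thm.main}
Let $d,n\geq 1$, and let $\iota_n^d\colon\Delta^{\reg}\to\Delta_n^d$ be the inclusion.
\begin{enumerate}
\item If $\min(d,n)\leq 2$, then $\iota_n^d$ is a homotopy equivalence, so $\Delta_n^d\simeq S^{n-1}$.
\item If $\min(d,n)\geq 3$ and $\max(d,n)\geq 7$, then $\iota_n^d$ is null-homotopic.
\item If $d$ and $n$ are as in \textup{(2)} and $p=n+2d+1$ is prime, then $H^i(\Delta_n^d;\FF_p)\neq 0$ for some $i\geq n$.
\end{enumerate}
In particular, $\Delta_n^d\simeq S^{n-1}$ holds for all $n$ if and only if $d\leq 2$.
\end{theorem}

Part (3) gives infinitely many counterexamples for each $d\geq 3$, such as $\Delta_{10}^3$, and infinitely many for each even $n\geq 4$, such as $\Delta_4^7$. The theorem leaves out the sixteen pairs with $3\leq d,n\leq 6$. When $n+2d+1$ is composite, it also does not exclude that a complex in (2) is homotopy equivalent to $S^{n-1}$ through some other map.

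The new case of (1) is $d=2$. There we use the theorem of Lee and Nevo \cite{LN} that pairwise compatible triangles in a $4$-dimensional cyclic polytope extend to a triangulation. Parts (2) and (3) do not depend on that theorem.

Section~\ref{sect.reminders} collects what we need about triangulations. In Section~\ref{sect.shells} we describe the homotopy class of $\iota_n^d$ combinatorially. In Section~\ref{sect.adding} we follow this class as $n$ or $d$ grows, and in Section~\ref{sect.small} we deduce (1).

Section~\ref{sect.large} derives (2) and (3) from the two cases $(d,n)=(7,3)$ and $(3,7)$. These are worked out by hand in Section~\ref{sect.examples}. In both, the sphere $\Delta^{\reg}$ can be deformed into a single face of $\Delta_n^d$.

\section{Triangulations of cyclic polytopes}\label{sect.reminders}

\subsection{Internal simplices}

Throughout, $V$ is a set of $m=n+2d+1$ points on a circle, and $C(V)$ is the convex hull of their images under
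\[ t\mapsto(\cos t,\sin t,\dots,\cos dt,\sin dt). \]
Cutting the circle anywhere outside $V$ gives a projective equivalence between $C(V)$ and a cyclic polytope $C(m,2d)$ on the moment curve. Its triangulations depend only on the cyclic order of $V$. We allow $n=0$, in which case $C(V)$ is a simplex.

The \emph{gaps} of a subset $A\subseteq V$ are the sets of elements of $V$ lying strictly between cyclically consecutive elements of $A$. An \emph{internal simplex} of $V$ is a subset of size $d+1$ with no empty gap. These are exactly the $d$-simplices not contained in the boundary of $C(V)$. If $K\subseteq V$, then every internal simplex of $K$ is one of $V$.

Two internal simplices \emph{intertwine} if their elements alternate around the circle, that is, if each meets every gap of the other. They then cross in a relative interior point, so they cannot be faces of the same triangulation. Put
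\[ N(m)=\binom{m-d-2}{d}. \]

\begin{theorem}[{\cite[Section~2]{OT}}]\label{thm.OT}\
\begin{enumerate}
\item Taking internal $d$-faces is a bijection from the triangulations of $C(V)$ to the sets of $N(m)$ pairwise non-intertwining internal simplices. There is no larger set of pairwise non-intertwining internal simplices.
\item Let $A$ be an internal $d$-face of a triangulation, and choose a gap of $A$. Exactly one $2d$-simplex of the triangulation consists of $A$ and one vertex from each of the other $d$ gaps.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Proposition~2.13 and Lemma~2.14]{OT}, with the circle cut inside the chosen gap. We call a set as in (1) a \emph{triangulation of $V$}. The subsets of triangulations of $V$ form the complex $\Delta(V)=\Delta_n^d$.

\begin{theorem}[{\cite[Section~4]{R}}]\label{thm.Rambau}\
\begin{enumerate}
\item Let $n\geq1$ and $x\in V$. In any triangulation of $C(V)$, the $2d$-simplices avoiding $x$ are part of a triangulation of $C(V\setminus x)$.
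\item Every triangulation of $C(m,\delta)$ is the link of the vertex $m+1$ in some triangulation of $C(m+1,\delta+1)$.
\end{enumerate}
\end{theorem}

For $x\in V$, let $E_x$ be the set of internal simplices having $\{x\}$ as a gap.

\begin{lemma}\label{lem.ear}
Let $n\geq 1$. Then $|E_x|=N(m)-N(m-1)>0$. The subcomplex of $\Delta(V)$ induced on the simplices avoiding $x$ is the join of $\Delta(V\setminus x)$ with the full simplex on $E_x$.
\end{lemma}

\begin{proof}
An element of $E_x$ consists of the two neighbours of $x$ and $d-1$ pairwise non-adjacent points of a path with $m-5$ vertices. This gives $\binom{m-d-3}{d-1}=N(m)-N(m-1)$ elements. Any simplex intertwining one of them contains $x$. Hence adding $E_x$ to a triangulation of $V\setminus x$ gives a triangulation of $V$.

Conversely, an internal simplex avoiding $x$ either lies in $E_x$ or is internal in $V\setminus x$. If it belongs to a triangulation, then by Theorem~\ref{thm.OT}(2) it lies in a $2d$-simplex of that triangulation avoiding $x$. Now apply Theorem~\ref{thm.Rambau}(1).
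\end{proof}

\subsection{The regular subcomplex}\label{sect.regular}

This subsection restates standard facts about regular subdivisions and the secondary fan; see \cite{DRS}. Assume $n\geq1$.

Let $U\subseteq\mathbb R^V$ be the space of trigonometric polynomials of degree at most $d$. A non-zero such polynomial has at most $2d$ zeros on the circle. Thus $W=\mathbb R^V/U$ has dimension $n$. We write $S(W)$ for its sphere of rays.

For $h\in\mathbb R^V$, let $D(h)$ be the set of internal simplices which are faces of the regular subdivision with heights $h$. Explicitly, $A\in D(h)$ if some $q\in U$ satisfies $q=h$ on $A$ and $q<h$ on $V\setminus A$. For fixed $A$, this condition defines an open convex cone $C_A\subseteq W\setminus\{0\}$.

These cones cover $W\setminus\{0\}$. Indeed, if $h\notin U$, then the subdivision has a full-dimensional cell $C(K)$ with $K\neq V$. List $K$ cyclically as $k_0,k_1,\dots$, with $k_0$ and $k_1$ not adjacent in $V$. Then
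\begin{equation}\label{eq.face}
\{k_0,k_1,k_3,k_5,\dots,k_{2d-1}\}
\end{equation}
is internal in $V$, and it is a face of $C(K)$.

The nerve of this cover is the complex $\Delta^{\reg}$ of subsets of regular triangulations. By the nerve theorem, a subordinate partition of unity defines a map
\[ f\colon S(W)\to\Delta(V) \]
which is a homotopy equivalence onto $\Delta^{\reg}$. The point $f(h)$ lies in the face $D(h)$.

\section{Shells and standard maps}\label{sect.shells}

We now replace $f$ by maps which can be recognized combinatorially. They are defined in terms of the ways of filling the region between $C(V)$ and a subpolytope.

\begin{definition}
Let $R\subseteq V$ with $|R|\leq n$. Write $P(R)$ for the set of internal simplices having a gap contained in $R$, and $Z(R)$ for the set of elements of $P(R)$ disjoint from $R$.

A \emph{shell} for $R$ in $V$ is a set of $N(m)-N(m-|R|)$ pairwise non-intertwining elements of $P(R)$. We denote by $\Gamma(R)$ the complex of subsets of shells for $R$.
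\end{definition}

An element of $P(R)$ is not internal in $V\setminus R$, and it intertwines no simplex contained in $V\setminus R$. So a shell for $R$ and any triangulation of $V\setminus R$ together form a triangulation of $V$. In particular $\Gamma(R)\subseteq\Delta(V)$.

\begin{lemma}\label{lem.shell}
Let $R'\subseteq R\subseteq V$ with $|R|\leq n$.
\begin{enumerate}
\item The union of a shell for $R'$ in $V$ and a shell for $R\setminus R'$ in $V\setminus R'$ is a shell for $R$ in $V$.
\item Shells exist, and $\Gamma(R')\subseteq\Gamma(R)$.
\item If $R\neq\emptyset$, then $Z(R)$ is non-empty and contained in every shell for $R$. In particular $\Gamma(R)$ is a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
By the preceding paragraph, the union in (1) is disjoint and non-intertwining. It lies in $P(R)$ and has the right size. Part (2) follows, since $E_x$ is a shell for $\{x\}$.

For (3), the simplex \eqref{eq.face} with $K=V\setminus R$ lies in $Z(R)$. An element of $Z(R)$ intertwines no element of $P(R)$ and no simplex contained in $V\setminus R$. By the bound in Theorem~\ref{thm.OT}(1), it belongs to every shell.
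\end{proof}

\begin{definition}
Let $\pi$ be a partition of $V$ into $2d+1$ non-empty cyclic intervals, called \emph{blocks}. Let $\Sigma_\pi$ be the complex of subsets of $V$ containing no block. A continuous map $\Sigma_\pi\to\Delta(V)$ is \emph{standard} if it sends each non-empty face $R$ into $\Gamma(R)$.
\end{definition}

The complex $\Sigma_\pi$ is a join of boundaries of simplices, so it is a sphere of dimension $n-1$.

\begin{observation}\label{obs.labels}
Choose $\lambda(R)\in Z(R)$ for each non-empty face $R$ of $\Sigma_\pi$. If $R_1\subseteq\dots\subseteq R_l$, then by Lemma~\ref{lem.shell} some shell for $R_l$ contains all the sets $Z(R_i)$. Hence $\lambda$ is a simplicial map on the barycentric subdivision of $\Sigma_\pi$, and it is standard.
\end{observation}

\begin{proposition}\label{prop.standard}
Every standard map is homotopic to the composite of a homeomorphism $\Sigma_\pi\to S(W)$ with $f$. Thus $\iota_n^d$ is a homotopy equivalence, respectively null-homotopic, if and only if any one standard map is.
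\end{proposition}

\begin{proof}
Regard a point of $\Sigma_\pi$ as a function $h\geq 0$ on $V$ with sum $1$ which vanishes somewhere in each block. It has at least $2d+1$ zeros, so it is not in $U$. This defines a map $e\colon\Sigma_\pi\to S(W)$.

Suppose that $h-ch'=q\in U$ for two such functions and some $c>0$. In each block, $q$ takes a non-positive and a non-negative value. So $q$ has zeros in $2d+1$ disjoint arcs of the circle, whence $q=0$ and $h=h'$. Thus $e$ is a continuous injection between spheres of the same dimension, and therefore a homeomorphism.

Next we check that $fe$ is standard. Let $h$ have support $R$, and put $K=V\setminus R$. Then $C(K)$ is a cell of the subdivision defined by $h$. Refine this subdivision to a triangulation $T$, and let $T_K$ be the induced triangulation of $K$. An element of $T\setminus P(R)$ intertwines an internal simplex of $K$. It therefore meets the interior of $C(K)$ and belongs to $T_K$. Hence $T\setminus T_K$ is a shell for $R$, and it contains $D(h)$.

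Finally, the complexes $\Gamma(R)$ are contractible and increase with $R$. By the carrier lemma \cite[Lemma~10.1]{B}, all standard maps on $\Sigma_\pi$ are homotopic.
\end{proof}

In particular, the assertions of Theorem~\ref{thm.main} do not depend on the positions of the points of $V$, although $\Delta^{\reg}$ may.

\section{Adding vertices}\label{sect.adding}

\begin{notation}\label{not.pm}
Write $V=\{1,\dots,m\}$. Let $\Delta_+$ and $\Delta_-$ be the subcomplexes of $\Delta(V)$ induced on the complements of $E_m$ and of $E_1$, respectively. Put $\Delta_0=\Delta_+\cap\Delta_-$.

If $A=(1,a_1,\dots,a_d)$ is an internal simplex not in $E_m$, written in increasing order, we put $A^\sharp=(a_1,\dots,a_d,m)$. Since $a_1\geq3$ and $a_d\leq m-2$, this simplex is internal in $V\setminus 1$.
\end{notation}

This section proves the following two results.

\begin{theorem}\label{thm.suspension}
Let $n\geq 2$. There is a standard map for $V$ with image in $\Delta_+\cup\Delta_-$ which, as a map to that subcomplex, is homotopy equivalent to the suspension of a standard map for $V\setminus m$.
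\end{theorem}

\begin{theorem}\label{thm.propagation}
If $\iota_n^d$ is null-homotopic, then so are $\iota_{n+1}^d$ and $\iota_n^{d+1}$.
\end{theorem}

The main tool is an operation which transfers some of the simplices at the vertex $1$ to its neighbour $m$. It is an explicit variant of the technique of merging and splitting adjacent vertices used in \cite{R,RS}.

\begin{lemma}\label{lem.slide}
Let $T$ be a triangulation of $V$ and $\theta$ an integer. Put
\[ X=\{A^\sharp\mid A=(1,a_1,\dots,a_d)\in T\setminus E_m,\ a_1\geq\theta\}, \]
and let $Y$ be the set of elements of $T$ which intertwine an element of $X$. Then $(T\setminus Y)\cup X$ is a triangulation. Every element of $Y$ has the form $(1,b_1,\dots,b_d)$ with $b_1>\theta$.
\end{lemma}

\begin{proof}
Let $B\in Y$ intertwine $A^\sharp\in X$. If $1\notin B$, then $B$ also intertwines $A$, which is impossible. So $B=(1,b_1,\dots,b_d)$ with
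\[ \theta\leq a_1<b_1<\dots<a_d<b_d<m. \]
This proves the last claim.

By Theorem~\ref{thm.OT}(2), the triangulation has a $2d$-simplex $(1,c_1,b_1,\dots,c_d,b_d)$. If $c_1<a_1$, then its face $(c_1,b_1,b_2,\dots,b_d)$ intertwines $A$. Hence $c_1\geq a_1\geq\max(\theta,3)$. Also $c_d\leq m-2$. So $C=(1,c_1,\dots,c_d)$ lies in $T\setminus E_m$, and $C^\sharp\in X$. Since $C^\sharp$ intertwines $B$, it does not lie in $T$.

Theorem~\ref{thm.OT}(2), applied to $C$ and its gap following $1$, shows that $C$ determines $B$. Thus $|Y|\leq|X\setminus T|$. The elements of $X$ all contain $m$, so they do not intertwine each other. Therefore $(T\setminus Y)\cup X$ is non-intertwining and has at least $N(m)$ elements, and Theorem~\ref{thm.OT}(1) applies.
\end{proof}

\begin{lemma}\label{lem.retract}
Let $n\geq 2$. Then $\Delta_+$ and $\Delta_-$ are contractible, and the inclusions of $\Delta(V\setminus 1)$ and $\Delta(V\setminus m)$ into $\Delta_0$ are homotopy equivalences.
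\end{lemma}

\begin{proof}
For a vertex $A$ of $\Delta_+$, put $r_\theta(A)=A^\sharp$ if $A=(1,a_1,\dots,a_d)$ with $a_1\geq\theta$, and $r_\theta(A)=A$ otherwise. If $F$ is a face of $\Delta_+$, then so is $r_\theta(F)\cup r_{\theta+1}(F)$, by Lemma~\ref{lem.slide}. Hence the $r_\theta$ are simplicial, and consecutive ones are linearly homotopic. These maps and homotopies preserve $\Delta_0$.

Now $r_m$ is the identity, while $r_3$ is a retraction onto the simplices avoiding $1$. By Lemma~\ref{lem.ear}, we have deformed $\Delta_+$ onto a cone and $\Delta_0$ onto $\Delta(V\setminus1)$. The other claims follow by reversing the cyclic order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.suspension}]
Choose $\pi$ with $\{m,1\}$ as a block, and let $\bar\pi$ be the induced partition of $V\setminus m$. Then $\Sigma_\pi$ is the suspension of $\Sigma_{\bar\pi}$, with poles $1$ and $m$. We choose $\lambda$ as in Observation~\ref{obs.labels}. Necessarily $\lambda(\{1\})\in E_1$ and $\lambda(\{m\})\in E_m$. For any other non-empty face $R$, the set $R_0=R\setminus\{1,m\}$ is non-empty, and we proceed as follows.
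\begin{itemize}
\item If $m\in R$, take $\lambda(R)$ in the set $Z(R_0)$ formed in $V\setminus m$.
\item If $1\in R$, take $\lambda(R)$ in the set $Z(R_0)$ formed in $V\setminus 1$.
\item If $R=R_0$, start with $\lambda(R\cup\{m\})$ and pick one of its gaps in $V\setminus m$ which is contained in $R$. If that gap is followed by the vertex $1$, replace $1$ by $m$. Call the result $\lambda(R)$.
\end{itemize}
In each case $\lambda(R)\in Z(R)$. Moreover $\lambda(R)$ is internal in $V\setminus m$ or in $V\setminus1$, so it is a vertex of $\Delta_0$.

Let $B_+$ and $B_-$ be obtained from the barycentric subdivision of $\Sigma_\pi$ by deleting the vertex $\{m\}$ and the vertex $\{1\}$, respectively. They are contractible, they cover the sphere, and $\lambda(B_\pm)\subseteq\Delta_\pm$. The complexes $\Delta_\pm$ are contractible too. Hence $\lambda$ is, up to homotopy equivalence, the suspension of its restriction $B_+\cap B_-\to\Delta_0$.

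The intersection $B_+\cap B_-$ is a cylinder on $\Sigma_{\bar\pi}$. On the end formed by the faces $R_0\cup\{m\}$, the map $\lambda$ is a standard map for $V\setminus m$. Lemma~\ref{lem.retract} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.propagation}]
The claim about $\iota_{n+1}^d$ follows from Theorem~\ref{thm.suspension} and Proposition~\ref{prop.standard}.

For the other claim, consider $V^+=\{1,\dots,m+2\}$, with $d+1$ in place of $d$. For an internal simplex $A$ of $V$, put
\[ j(A)=\begin{cases}A\cup\{m+2\}&\text{if }m\in A,\\ A\cup\{m+1\}&\text{if }m\notin A.\end{cases} \]
This is an internal simplex of $V^+$. By two applications of Theorem~\ref{thm.Rambau}(2), every triangulation of $C(m,2d)$ is the link of the edge $\{m+1,m+2\}$ in a triangulation of $C(m+2,2d+2)$. So $j$ is a simplicial map $\Delta_n^d\to\Delta_n^{d+1}$.

Choose $\pi$ with $\{1\}$ and $\{m\}$ as blocks. Adding the blocks $\{m+1\}$ and $\{m+2\}$ gives a partition of $V^+$ with the same complex $\Sigma_\pi$. Let $R\in\Sigma_\pi$ and $A\in Z(R)$. A gap of $A$ contained in $R$ avoids $1$ and $m$, so it is still a gap of $j(A)$. Thus, for $\lambda$ as in Observation~\ref{obs.labels}, the map $j\lambda$ is standard for $V^+$. It is null-homotopic because $\lambda$ is.
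\end{proof}

\section{The spherical cases}\label{sect.small}

We need the following consequence of the extension theorem of Lee and Nevo.

\begin{theorem}[{\cite[Theorem~1.2(i)]{LN}}]\label{thm.LN}
For $d=2$, every set of pairwise non-intertwining internal simplices is contained in a triangulation.
\end{theorem}

\begin{proposition}\label{prop.dtwo}
Let $d=2$ and $n\geq2$. Then the inclusion $\Delta_+\cup\Delta_-\subseteq\Delta(V)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Write a face of $\Delta(V)$ as $H\cup G$, where $H$ consists of its members which contain $1$ or $m$, and $G$ of the others. The face lies outside $\Delta_+\cup\Delta_-$ exactly when $H$ contains simplices
\[ (1,a,m-1)\in E_m\qquad\text{and}\qquad(2,b,m)\in E_1. \]
Fix such an $H$. The two simplices do not intertwine, so $4\leq b\leq a\leq m-3$. Let $\Lambda_H$ be the complex of all sets $G$ which occur with this $H$. We show that it is a cone.

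Every member of $H$ has the form $(1,p,q)$ or $(p,q,m)$. Say that it \emph{covers} the integers $c$ with $p<c<q$. A member $(1,p,q)$ cannot cover $b$, since it would intertwine $(2,b,m)$. Likewise, a member $(p,q,m)$ cannot cover $a$.

Suppose that all of $b,b+1,\dots,a$ are covered, and take a minimal subfamily of $H$ which covers them. By minimality, its pairs $(p_i,q_i)$ can be ordered so that
\[ p_i<p_{i+1}<q_i<q_{i+1}, \]
with the first member covering $b$ and the last covering $a$. So the first member contains $m$ and the last contains $1$. Somewhere $(p_i,q_i,m)$ is therefore followed by $(1,p_{i+1},q_{i+1})$. These two intertwine, a contradiction.

Hence some $c$ with $b\leq c\leq a$ is not covered. A simplex intertwining the internal simplex $(2,c,m-1)$ must contain $1$ or $m$, and must cover $c$. So $(2,c,m-1)$ intertwines no member of $H\cup G$, for any $G\in\Lambda_H$. By Theorem~\ref{thm.LN}, it is a cone point of $\Lambda_H$.

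Now $\Delta(V)$ is obtained from $\Delta_+\cup\Delta_-$ by attaching the joins $H*\Lambda_H$ in order of increasing $|H|$. Each is attached along $\partial H*\Lambda_H$. Both of these joins are cones, so no step changes the homotopy type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}\textup{(1)}]
All triangulations of a convex polygon are regular. So are all triangulations of a $\delta$-polytope with at most $\delta+3$ vertices \cite{L}. Hence $\Delta^{\reg}=\Delta_n^d$ if $d=1$ or $n\leq2$. For $d=2$ the claim follows by induction on $n$, from Theorem~\ref{thm.suspension} and Propositions~\ref{prop.standard} and~\ref{prop.dtwo}.
\end{proof}

\section{Failure of sphericity}\label{sect.large}

The following proposition is proved in Section~\ref{sect.examples}.

\begin{proposition}\label{prop.examples}
The maps $\iota_3^7$ and $\iota_7^3$ are null-homotopic.
\end{proposition}

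Together with Theorem~\ref{thm.propagation}, it gives Theorem~\ref{thm.main}(2). To pass from the map $\iota_n^d$ to the complex itself, we use a standard argument of Borsuk--Ulam type; compare \cite{D}.

\begin{proof}[Proof of Theorem~\ref{thm.main}\textup{(3)}]
Let $V$ be the vertex set of a regular $p$-gon, with $G=\ZZ/p$ acting by rotation, and write $\Delta=\Delta(V)$. Every internal simplex intertwines its rotation by one step. So no non-empty face of $\Delta$ is invariant. As $p$ is prime, $G$ acts freely on $\Delta$.

Averaging the partition of unity makes the map $f$ of Section~\ref{sect.regular} equivariant. By (2), it extends to the cone on $S(W)$. The rotations of this extension give an equivariant map
\[ J=S(W)*G\longrightarrow\Delta. \]
In particular $G$ acts freely on $J$. The space $J$ is a wedge of $n$-spheres up to homotopy, so the classifying map $J/G\to BG$ induces an injection on $H^n(-;\FF_p)$. This map factors through $\Delta/G$, and $H^n(BG;\FF_p)\neq0$. Therefore $H^n(\Delta/G;\FF_p)\neq0$.

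Let $i\geq n$ be maximal with $H^i(\Delta/G;\FF_p)\neq0$. The augmentation ideal $I$ of $\FF_pG$ has a filtration with trivial quotients, so the group $H^{i+1}(\Delta/G;I)$ with local coefficients vanishes. It follows that
\[ H^i(\Delta;\FF_p)\cong H^i(\Delta/G;\FF_pG)\longrightarrow H^i(\Delta/G;\FF_p) \]
is surjective, and so $H^i(\Delta;\FF_p)\neq0$.
\end{proof}

\section{The complexes $\Delta_3^7$ and $\Delta_7^3$}\label{sect.examples}

In both cases we give a partition $\pi$ and an internal simplex $\mu(x)$ for each vertex $x$ of $\Sigma_\pi$. We then check:
\begin{equation}\label{eq.goal}
\text{for every face $R$ of $\Sigma_\pi$, the set $\mu(R)$ lies in a shell for $R$.}
\end{equation}
This says that $\mu$ is a standard simplicial map. The odd vertices of $\Sigma_\pi$ will form a face on which $\mu$ already takes all of its values. So the image of $\mu$ is a single face of $\Delta(V)$, and Proposition~\ref{prop.examples} follows from Proposition~\ref{prop.standard}.

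\subsection{The case $d=7$, $n=3$}

Let $V=\ZZ/18$. The blocks are $\{5,6\}$, $\{11,12\}$, $\{17,0\}$ and twelve singletons. Put
\[ A=\{1,3,5,7,10,12,14,16\},\qquad \mu(6+6i)=\mu(11+6i)=A+6i. \]
These data are invariant under $v\mapsto v+6$ and under $v\mapsto17-v$. Note that $\{x\}$ is a gap of $\mu(x)$.

\medskip
\noindent\emph{The faces $\{5,11,17\}$ and $\{0,6,12\}$.}
By symmetry it suffices to treat $R=\{5,11,17\}$. A shell for $R$ has $N(18)-N(15)=36$ elements.

Let $I$ be a non-empty proper interval in the cyclically ordered set of the nine even vertices. Let $A_I$ consist of $I$ and the $8-|I|$ odd vertices not adjacent to $I$. This is an internal simplex, and $A=A_{\{10,12,14,16\}}$.

Take the $36$ intervals with $5\leq|I|\leq8$, and replace the three intervals $\{0,2,4,6,8\}+6i$ by their complements $\{10,12,14,16\}+6i$. The three new intervals meet one another, and each meets every interval of size at least $5$ except its own complement. So any two of the resulting $36$ simplices $A_I$ share a vertex, and hence do not intertwine. Since $|I|\geq4$, each $A_I$ has three consecutive odd vertices as singleton gaps, and one of these is in $R$. We have found a shell containing $\mu(R)$.

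\medskip
\noindent\emph{The other faces.}
Order $R$ so that, whenever both vertices lie in $R$, the vertex $u$ precedes $u+6$ for odd $u$, and $e+6$ precedes $e$ for even $e$. This is possible because $R$ contains neither of the two faces above. These conditions respect the symmetries.

For $x\in R$, let $R_x$ consist of $x$ and all later elements. We claim that $\mu(x)\in Z(R_x)$. By symmetry we may assume $x=11$. The only vertices of $\Sigma_\pi$ in $A$ are $5$ and $12$. We have $12\notin R$, and if $5\in R$ then it precedes $11$. So $A$ is disjoint from $R_{11}$, as claimed. The sets $R_x$ form a chain, so \eqref{eq.goal} follows from Observation~\ref{obs.labels}.

\subsection{The case $d=3$, $n=7$}

Let $V=\ZZ/14$, with blocks $\{1,2\},\{3,4\},\dots,\{13,0\}$. For odd $u$, put
\[ G_u=\{u-1,u+1,u+4,u+6\},\qquad\mu(u)=\mu(u+5)=G_u. \]
These data are invariant under $v\mapsto v+2$ and under $v\mapsto7-v$. Again $\{x\}$ is a gap of $\mu(x)$.

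\medskip
\noindent\emph{The faces consisting of all odd or all even vertices.}
By symmetry we may take $R$ to be the set of odd vertices. A shell for $R$ has $N(14)-N(7)=84$ elements. Let $S$ consist of the $35$ sets of four even vertices, together with the $49$ translates by even numbers of
\begin{gather*}
\{0,2,4,7\},\quad\{0,2,4,9\},\quad\{0,2,5,7\},\quad\{0,2,5,8\},\\
\{0,2,5,9\},\quad\{0,2,5,10\},\quad\{0,2,6,9\}.
\end{gather*}
Each of these $84$ simplices has a gap consisting of one odd vertex, and all the $G_u$ are among them. It remains to show that no two of them intertwine.

The members of $S$ which have the gap $\{1\}$ and contain an odd vertex are the seven displayed ones, $\{0,2,5,12\}$ and $\{0,2,7,12\}$. Their odd vertices lie in $\{5,7,9\}$. Suppose that $A,B\in S$ intertwine, and that they have gaps $\{u\}$ and $\{w\}$ respectively, with $u$ and $w$ odd. Then $w\in A$ and $u\in B$. So both $w-u$ and $u-w$ lie in $\{4,6,8\}$ modulo $14$. After exchanging $A$ and $B$ if necessary and translating, we have $u=1$ and $w=7$. Then
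\[ A\in\bigl\{\{0,2,4,7\},\{0,2,5,7\},\{0,2,7,12\}\bigr\},\qquad B=\{1,6,8,z\} \]
with $z\in\{10,11,12\}$. In each case $A$ has a gap contained in $\{3,4,13\}$, which $B$ does not meet. This is a contradiction, so $S$ is a shell.

\medskip
\noindent\emph{The other faces.}
Order $R$ as $x_1,\dots,x_l$ so that, whenever both vertices lie in $R$, the vertex $u+4$ precedes $u$ for odd $u$, and $e$ precedes $e+4$ for even $e$. This is possible because $R$ contains neither all odd nor all even vertices. These conditions respect the symmetries.

Put $K=V\setminus R$ and $V_i=K\cup\{x_1,\dots,x_i\}$. Define $c_i\colon V\to V_i$ to be the identity on $V_i$, and to send any other vertex to the other element of its block. The vertices of $G_u$ lie in distinct blocks, so $c_i(G_u)$ has four elements. We first note:
\begin{equation}\label{eq.degenerate}
\text{if $x\in R\setminus V_i$, then $c_i(\mu(x))$ is not internal in $V_i$.}
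\end{equation}
Indeed, by symmetry we may take $x=1$, so that $\mu(x)=\{0,2,5,7\}$. Then $c_i(0)$ and $c_i(2)=2$ are adjacent in $V_i$.

We construct, by induction on $i$, a shell $S_i$ for $V_i\setminus K$ in $V_i$ with the following property: if $G\in\mu(R)$ and $c_i(G)$ is internal in $V_i$, then $c_i(G)\in S_i$. For $i=l$ this gives \eqref{eq.goal}. By \eqref{eq.degenerate} we can start with $S_0=\emptyset$.

For the inductive step we may assume by symmetry that $x_i=13$, so $0\in K$. Form $E_{13}$ in $V_i$. By Lemma~\ref{lem.shell}(1), the set $S'=S_{i-1}\cup E_{13}$ is a shell for $V_i\setminus K$. Choose a triangulation $T_K$ of $K$ in which no internal simplex contains $0$. It exists by Lemma~\ref{lem.ear} if $|K|>7$, and it is empty if $|K|=7$.

Apply Lemma~\ref{lem.slide} to the triangulation $S'\cup T_K$ of $V_i\subseteq\{0<1<\dots<13\}$, with $0$ and $13$ in the roles of $1$ and $m$, and with threshold $5$. Thus $X$ is obtained from the simplices $(0,a_1,a_2,a_3)\in S_{i-1}$ with $a_1\geq5$ by replacing $0$ by $13$. Every element of $Y$ contains $0$ and avoids $\{1,2,3,4\}$. Put
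\[ S_i=(S'\setminus Y)\cup X. \]

Let $A^\sharp\in X$. In $V_{i-1}$, the simplex $A$ has a gap disjoint from $K$. This is not the gap following $0$, because $K$ meets the block $\{1,2\}$. So it is also a gap of $A^\sharp$ in $V_i$. Hence $S_i\subseteq P(V_i\setminus K)$. Since $Y$ is disjoint from $T_K$, the new triangulation is the disjoint union of $S_i$ and $T_K$. Therefore $S_i$ is a shell.

Finally, let $G\in\mu(R)$ be such that $c_i(G)$ is internal in $V_i$. The only $G_u$ containing $13$ are $G_7$ and $G_9$, so there are three cases.
\begin{itemize}
\item Suppose $13\notin G$. Then $c_i(G)=c_{i-1}(G)$. This simplex lies in $S_{i-1}$ if it is internal in $V_{i-1}$, and in $E_{13}$ otherwise. If it contains $0$, then $G$ is $\{0,2,5,7\}$ or $\{12,0,3,5\}$, so $c_i(G)$ meets $\{1,2,3,4\}$. Hence $c_i(G)\in S'\setminus Y$.
\item Suppose $G=G_7=\{6,8,11,13\}$. Then $c_{i-1}(G)$ is obtained from $c_i(G)$ by replacing $13$ by $0$, and its vertex following $0$ is $5$ or $6$. Its gap following $0$ meets $K$, and its other gaps in $V_{i-1}$ are gaps of $c_i(G)$ in $V_i$. So it is internal in $V_{i-1}$ and lies in $S_{i-1}$. Hence $c_i(G)\in X$.
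\item Suppose $G=G_9=\mu(9)=\mu(0)$. Since $0\notin R$, we have $9\in R$. As $13$ precedes $9$, we have $9\notin V_i$. By \eqref{eq.degenerate}, this case does not occur.
\end{itemize}
This completes the induction, and with it the proofs of Proposition~\ref{prop.examples} and Theorem~\ref{thm.main}. \qed

\end{document}
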